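# Optimal cavity mediated conversion between magnon and phonon

Claude

*Autonomous unpublished manuscript*

**Abstract.** An optical cavity can couple a magnon to a phonon, and steering this coupling around an exceptional point makes the energy exchange depend on the direction of the loop. Here we determine how efficient and how chiral a passive conversion can be, over all pump waveforms of bounded total coupling. For a fast cavity and equally damped modes, two inequalities give every attainable combination of duration, forward efficiency and backward efficiency. The most efficient complete conversion is necessarily chiral. At cooperativity $C$ its efficiency is $\exp(-2\pi\sqrt{1+C}/C)$, and it can be realized on a loop around one exceptional point. Without eliminating the cavity, we also obtain the exact optimal efficiency and the sharp threshold for perfect chirality.

## I. Introduction

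Optomechanics [1] and optomagnonics [2] use a microresonator to couple light to vibrations and to spin waves. Gao, Cao, Wang, Zhang and Wang [3] proposed to combine both effects in one microsphere, so that the optical field mediates a tunable magnon–phonon interaction. They found exceptional points (EPs) in the resulting two-mode Hamiltonian and showed numerically that the dynamics on a loop around an EP depends on its direction. Their results concern energy fractions and do not address how much of the signal survives. With their damping of 20 MHz and period of 10 ms, a passive device retains at most a fraction $\exp(-2\times10^5)$.

Chiral conversion near an EP was analyzed in 2011 [4] and observed in waveguides [5] and optomechanics [6]. Its loss has since been reduced by reshaping the loop [7] and by using quantum jumps [8], and shortcut protocols produce prescribed final states in finite time [9]. It is also known that chirality does not require an enclosed EP [10] and that noise can decide the outcome of slow loops [11]. These works design or analyze protocols, but do not identify the best performance of all protocols. Recent sharp bounds for passive optics apply frequency by frequency [12] and do not cover this time-dependent problem.

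Transfer in one direction is closely related to Raman passage through a dark state [13]. Its optimum is known for a lossless mediator [14] and for one unbounded coupling [15]. Stefanatos and Paspalakis solved the resonant problem with a strongly damped mediator, where the optimal mixing angle is linear in time [16], and studied resonant control at finite damping [17]. Bounds that include the damping of the end modes have been obtained perturbatively [18].

In this paper, we optimize over all pump amplitudes, phases and detunings. For a fast cavity we find the whole attainable region of the two directional efficiencies. It shows that chirality lowers the minimal logarithmic loss, by a factor that tends to $\sqrt2$. For a finite cavity lifetime we find the global optimum with all three modes damped, without an adiabatic or perturbative approximation. To our knowledge, neither result has been given before. The linear sweep that realizes our fast-cavity optimum is the waveform of Ref. [16].

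Section II defines the model. Section III states the limits on conversion, and Sec. IV describes the topology and dynamics of the optimal loop. The proofs are in the appendices.

## II. System Hamiltonian

We consider the microsphere of Ref. [3]. A TM pump couples the magnon $\hat m$ to the TE mode $\hat b$, and a red-detuned TE pump couples the phonon $\hat r$ to the same mode. With resolved sidebands, the linearized Hamiltonian is (Appendix A)

$$
H=-\Delta\,\hat b^\dagger\hat b+\delta\,(\hat m^\dagger\hat m-\hat r^\dagger\hat r)+(G_a\hat m^\dagger\hat b+G_b\hat r^\dagger\hat b+\text{H.c.}).\tag{1}
$$

The cavity has linewidth $\kappa$. As in Ref. [3], the magnon and phonon have a common linewidth $\gamma>0$. The amplitudes $\psi=(m,r)^T$ and $b$ obey

$$
\dot\psi=-\left(\tfrac\gamma2+i\delta\sigma_z\right)\psi-i\,g\,b,\qquad
\dot b=-\left(\tfrac\kappa2-i\Delta\right)b-i\,g^\dagger\psi,\tag{2}
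$$

where $g=(G_a,G_b)^T$. This model is passive, since the amplifying Stokes processes are off resonance.

A *cycle* of duration $T$ consists of arbitrary integrable detunings $\delta(t),\Delta(t)$ and measurable complex couplings with

$$
|G_a(t)|^2+|G_b(t)|^2\le G^2.\tag{3}
$$

The pumps are off before and after the cycle. With $b(0)=0$, the cycle defines a $2\times2$ matrix through $\psi(T)=S\psi(0)$.

The reversed cycle uses the controls at time $T-t$ with conjugated pump phases. For real couplings it is the same loop run backwards. Its generator is the transpose of the original one, applied in the opposite order, so its matrix is $S^T$, as in Ref. [5]. The magnon-to-phonon efficiencies in the two directions are therefore

$$
\eta_+=|S_{rm}|^2,\qquad \eta_-=|S_{mr}|^2 .\tag{4}
$$

We call a cycle *complete* if $S_{mm}=0$, so that no part of the input is left in the magnon. We call it *chiral* if $\eta_+\ne\eta_-$.

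When the cavity responds faster than the other modes and the pumps change, it can be eliminated. This gives the *reduced model*

$$
i\dot\psi=\left(\delta\sigma_z-\tfrac{i\gamma}2+\Sigma\right)\psi,\qquad
\Sigma=-i\chi\,gg^\dagger,\qquad \chi=\frac1{\kappa/2-i\Delta}.\tag{5}
$$

We write $\Gamma=4G^2/\kappa$ for the largest optical damping rate and $C=\Gamma/\gamma$ for the cooperativity.

## III. The limits of the optically mediated conversion

### A. The attainable efficiency and chirality

We separate the intrinsic loss from the optical losses $X_\pm$ by writing $\eta_\pm=\exp(-\gamma T-X_\pm)$.

**Result 1.** *In the reduced model, a complete cycle with duration $T$ and optical losses $X_\pm$ exists if and only if $X_\pm>0$ and*

$$
X_++X_-\le\Gamma T,\qquad \frac1{X_+}+\frac1{X_-}\le\frac{\Gamma T}{\pi^2}.\tag{6}
$$

The proof is in Appendix B. It covers loops of any shape and speed, whether or not they enclose an EP, and every shortcut built from the same controls.

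Multiplying the two inequalities gives the speed limit $\Gamma T\ge2\pi$. Inserting the first into the second gives

$$
\Gamma T\ge X_++\pi^2/X_+ .\tag{7}
$$

Equality requires both inequalities in Eq. (6) to be tight, and then $X_+X_-=\pi^2$. On this boundary, a small loss in one direction forces a large loss in the other.

Equation (7) implies $-\ln\eta_+\ge(1+1/C)X_++\pi^2/(CX_+)$. The right side is smallest at $X_+=\pi/\sqrt{1+C}$. Hence the best complete conversion has efficiency

$$
\eta_c=e^{-\pi\lambda_C},\qquad \lambda_C=\frac{2\sqrt{1+C}}{C},\tag{8}
$$

and every cycle that attains it has

$$
\Gamma T=\frac{\pi(C+2)}{\sqrt{1+C}},\qquad \ln\frac{\eta_+}{\eta_-}=\frac{\pi C}{\sqrt{1+C}}.\tag{9}
$$

The optimum is thus always chiral, and it satisfies the parameter-free relation

$$
\ln(1/\eta_+)\,\ln(\eta_+/\eta_-)=2\pi^2.\tag{10}
$$

For comparison, a nonchiral cycle has $X_+=X_-\ge2\pi^2/(\Gamma T)$. Its loss obeys $-\ln\eta_\pm\ge2\pi\sqrt{2/C}$, and this value is attained when $C\ge2$. At $C=1000$, the best nonchiral efficiency is $0.755$, whereas $\eta_c=0.820$.

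If a remainder in the magnon is allowed, the largest efficiency is (Appendix B)

$$
\eta_{\max}=e^{-2h(\lambda_C)},\qquad h(\lambda)=\lambda\,\operatorname{arccot}\lambda+\tfrac12\ln(1+\lambda^2).\tag{11}
$$

It is reached on resonance, so detunings and pump phases cannot improve on the resonant protocols of Ref. [16].

### B. The optimum for a finite cavity lifetime

The reduced model fails when $\kappa$ is comparable to $G$ or $\gamma$. This includes the choice $\kappa=\gamma$ of Ref. [3]. We now use Eq. (2) itself, for any $G>0$ and $\kappa\ge\gamma$.

Let $\beta$ measure the optical part of the excitation, $\tan\beta=|b|/|\psi|$. With $k=(\kappa-\gamma)/2$, define

$$
\ell=\tfrac\gamma2+k\sin^2\beta,\qquad f=k\sin\beta\cos\beta,\qquad Q=G^2-f^2,\qquad \Lambda=\frac{\ell\cot\beta}{\sqrt Q}.\tag{12}
$$

The range of $\beta$ is $(0,\pi/2]$ if $k<2G$. Otherwise it is $(0,\beta_c)$, where $\beta_c\le\pi/4$ is the first zero of $Q$. The function $\Lambda$ is the least logarithmic amplitude loss per radian of magnon–phonon rotation at fixed $\beta$.

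Let $\lambda_0=\min\Lambda$. For $\lambda\ge\lambda_0$, let $\beta_\lambda$ be the smallest root of $\Lambda(\beta)=\lambda$, and put

$$
Z=\sqrt{\ell^2-\lambda^2Q\tan^2\beta},\qquad p_\pm=\frac{\ell f\pm GZ}{Q},\qquad
A(\lambda)=\int_0^{\beta_\lambda}\!\big[p_++\min(-p_-,\tan\beta)\big]\,d\beta .\tag{13}
$$

**Result 2.** *For Eq. (2), the largest efficiencies over all complete cycles and over all cycles, of any duration, are respectively*

$$
\eta_c=\exp\Big\{-2\min_{\lambda\ge\lambda_0}\big[\tfrac\pi2\lambda+A(\lambda)\big]\Big\},\qquad
\eta_{\max}=\exp\Big\{-2\min_{\lambda\ge\lambda_0}\big[h(\lambda)+A(\lambda)\big]\Big\}.\tag{14}
$$

*Both are attained with real couplings and $\delta=\Delta=0$.*

The optimization over waveforms is thereby reduced to one explicit integral and one real parameter. Appendix C gives the proof and the optimal pumps. They raise $\beta$ to $\beta_\lambda$, hold it there if needed, and lower it until $\tan\beta=\gamma/(2G\sqrt{1+\lambda^2})$.

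Two limits provide checks. First, let $\kappa\to\infty$ at fixed $\Gamma$ and $\gamma$, and substitute $f=G\sin\alpha$. Then $\Lambda\to(\gamma+\Gamma\sin^2\alpha)/(\Gamma\sin\alpha\cos\alpha)$, so $\lambda_0\to\lambda_C$. Since $A\ge0$ and $A(\lambda_0)=O(1/\kappa)$, we recover Eqs. (8) and (11).

Second, let $\kappa=\gamma\ll G$ and put $\mu=2G\lambda/\gamma$. To leading order $A=(\pi\gamma/2G)(\sqrt{1+\mu^2}-\mu)$, which gives $-\ln\eta_c\simeq\sqrt3\pi\gamma/(2G)$. This is $\gamma$ times the minimal transfer time of the lossless three-level problem [14].

A finite cavity lifetime also permits a behavior that Result 1 excludes.

**Result 3.** *For Eq. (2), a complete cycle with $\eta_+>0$ and $\eta_-=0$ exists if and only if*

$$
4G>\kappa-\gamma.\tag{15}
$$

The threshold is the EP of the cavity and the bright magnon–phonon mode. Above it, the familiar sequence of two swaps [19] is perfectly chiral. At or below it, no waveform is (Appendix C).

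### C. Thermal noise and unequal damping

Because the dynamics is linear and passive, $\hat r(T)$ equals $S_{rm}\hat m(0)$ plus annihilation operators of the other inputs. The squared weights of those inputs sum to $1-\eta_+$. If they are independent and thermal with occupations at most $\bar n$, the conversion adds at most $(1-\eta_+)\bar n$ quanta.

At zero temperature the conversion is a pure-loss channel, whose quantum capacity is positive exactly when $\eta_+>1/2$ [20]. By Eq. (11), some cycle of the reduced model has positive capacity if and only if $2h(\lambda_C)<\ln2$. The threshold is $C\approx71$. Thermal noise cannot lower it, since it amounts to adding classical noise to the output.

The forward optimum of the reduced model also extends to unequal linewidths $\gamma_m,\gamma_r>0$ and separate bounds on $|G_a|$ and $|G_b|$. For real couplings, put $u=G_a\cos\varphi+G_b\sin\varphi$ and $v=G_a\sin\varphi-G_b\cos\varphi$. Then (Appendix C)

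$$
-\ln\eta_c=\int_0^{\pi/2}\min_{G_a,G_b}\frac{\gamma_m\cos^2\varphi+\gamma_r\sin^2\varphi+4u^2/\kappa}{\tfrac12(\gamma_m-\gamma_r)\sin\varphi\cos\varphi+2uv/\kappa}\,d\varphi.\tag{16}
$$

The minimum runs over admissible real couplings that make the denominator positive. We assume that such couplings exist for every $\varphi\in[0,\pi/2]$.

## IV. The topological features of the optimal cycle

### A. Exceptional points and the optimal loop

We return to the reduced model (5) with $\Delta=0$ and real couplings. In terms of $w=(G_a+iG_b)^2/\kappa$, the traceless part of its Hamiltonian is $(\delta-i\operatorname{Re}w)\sigma_z-i(\operatorname{Im}w)\sigma_x$. The eigenvalues are

$$
E_\pm=-i\left(\tfrac\gamma2+|w|\right)\pm\sqrt{(\delta-iw)(\delta-iw^*)}.\tag{17}
$$

For $\delta\neq0$ there are two EPs, at $w=\pm i\delta$.

For $0<\alpha<\pi/2$, consider the sweep

$$
G_a=G\sin\theta,\qquad G_b=-G\cos\theta,\qquad \delta=0,\qquad \dot\theta=\tfrac\Gamma4\sin2\alpha,\tag{18}
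$$

from $\theta_0=\alpha$ to $\theta_1=\alpha+\pi/2$. As shown below, it is complete and has $X_+=\pi\tan\alpha$ and $X_-=\pi\cot\alpha$. These sweeps therefore cover the whole boundary on which Eq. (7) is tight. The optimum (8) has $\tan\alpha=1/\sqrt{1+C}$.

To close the sweep into a loop, we start at $w=0$ and $\delta=\delta_0\in(0,\Gamma/4)$, where the eigenmodes are the bare magnon and phonon. We raise the pumps at fixed $\theta_0$, bring $\delta$ to zero and perform the sweep. We then restore $\delta_0$ and lower the pumps at fixed $\theta_1$. If the auxiliary steps take a time $\epsilon$, they change $S$ by $O((\Gamma+\gamma)\epsilon)$, which vanishes for rapid switching.

There is no degeneracy at $|w|=\Gamma/4$ for $0\le\delta\le\delta_0$. The loop can thus be deformed into the plane $\delta=\delta_0$ without changing its eigenvalue braid. Since $w=-(\Gamma/4)e^{2i\theta}$ on the sweep, the loop becomes the counterclockwise boundary of the half disk

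$$
|w|<\Gamma/4,\qquad \pi+2\alpha<\arg w<2\pi+2\alpha .
$$

This half disk contains only the EP $-i\delta_0$ when $\alpha<\pi/4$, and only the EP $+i\delta_0$ when $\alpha>\pi/4$. The first factor under the root in Eq. (17) is holomorphic in $w$, and the second is antiholomorphic. The winding number of their product is therefore

$$
\nu=\operatorname{sgn}(\pi/4-\alpha)=\operatorname{sgn}(\eta_+-\eta_-).\tag{19}
$$

The optimum over all waveforms is thus realized by encircling one EP. Within this family, the enclosed EP fixes the favored direction. At $\alpha=\pi/4$ the loop passes through both EPs, the duration reaches the speed limit, and the chirality vanishes. We do not claim that encircling is necessary, since the rapid auxiliary steps could be routed differently.

### B. Encircling and state evolution

The evolution under Eq. (18) can be solved exactly (Appendix D). Put

$$
s_+=e^{-(\gamma+\Gamma\sin^2\alpha)T/2},\qquad s_-=e^{-(\gamma+\Gamma\cos^2\alpha)T/2},\qquad \tau=\tan2\alpha .
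$$

For the sweep above, $T=\pi/(\Gamma\sin\alpha\cos\alpha)$ and

$$
S=\begin{pmatrix}0&-s_-\\ s_+&\tau(s_+-s_-)\end{pmatrix},\tag{20}
$$

with the last entry defined by continuity at $\alpha=\pi/4$. At the optimum, $\tau=\lambda_C$. For large $C$, the forward loop sends a generic input to the phonon, and the reversed loop sends it to the magnon. In the reversed loop a phonon input leaves a phonon remainder, of relative weight at most $\lambda_C^2$.

This remainder can be removed exactly. Keep the optimal $\alpha$ and sweep from $\pi/4-\Theta/2$ to $\pi/4+\Theta/2$, where

$$
\cot\Theta=-\tau\tanh(\Theta/\tau),\qquad \pi/2<\Theta<\pi/2+2\alpha.\tag{21}
$$

The loop now bounds the sector $|\arg w-3\pi/2|<\Theta$, which still contains one EP. Appendix D shows that

$$
S_{mm}=S_{rr}=0,\qquad \eta_+\ge\eta_c^{\,1+4\alpha/\pi},\qquad \ln\frac{\eta_+}{\eta_-}\ge\frac{\pi C}{\sqrt{1+C}}.\tag{22}
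$$

Both bare modes are now converted without crosstalk, in both directions. Since $\alpha\to0$ as $C\to\infty$, the loss is asymptotically optimal. At $C=1000$, Eq. (22) gives $\eta_+\ge0.813$, against the limit $0.820$.

The optimal loop also avoids the exponential growth of control errors that affects slow loops [11]. Let $V(t)$ be the change in the reduced Hamiltonian caused by frequency or pump noise. Over a time $t$, both the perturbed and the ideal propagator have norm at most $e^{-\gamma t/2}$. Duhamel's formula then bounds the perturbed matrix $S'$ by

$$
\frac{\|S'-S\|}{\sqrt{\eta_+}}\le e^{X_+/2}\int_0^T\|V\|\,dt.\tag{23}
$$

At the optimum the prefactor is $\exp[\pi/(2\sqrt{1+C})]$, which tends to one. Such errors will, however, set a floor on $\eta_-$ in an experiment, so the ratio in Eq. (9) is that of the ideal model.

## V. Summary

We have found the limits of passive cavity mediated conversion between an equally damped magnon and phonon, together with pumps that attain them. For a fast cavity, Eq. (6) gives all attainable durations and directional efficiencies of complete conversion. The best cycle is necessarily chiral and can be realized by encircling one EP. For any cavity linewidth $\kappa\ge\gamma$, Eq. (14) gives the optimal efficiency and Eq. (15) gives the threshold for perfect chirality. The joint region of the two efficiencies remains open for a finite cavity lifetime and for unequal damping. Protocols with gain or measurement feedback lie outside our model.

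## Appendix A: The linearized Hamiltonian

The interaction in Ref. [3] is $g_m(\hat a\hat b^\dagger\hat m+\text{H.c.})+g_b\hat b^\dagger\hat b(\hat r+\hat r^\dagger)$, where $\hat a$ is the TM mode. We expand about the intracavity pump fields $\bar ae^{-i\omega_Lt}$ and $\bar be^{-i\omega_pt}$. We take $\omega_L\approx\omega_a$ and $\omega_L+\omega_m\approx\omega_p+\omega_r\approx\omega_b$.

Terms linear in the operators only displace the modes. The pair terms $\hat b\hat r$ and $\hat a\hat m$ are detuned by about $2\omega_r$ and $\omega_r$. We drop them, assuming that $\omega_r$ is much larger than all linewidths, couplings, detunings and modulation rates.

Let $\omega_0$ be the mean of $\omega_L+\omega_m$ and $\omega_p+\omega_r$, and let $\delta$ be half their difference. We rotate $\hat b,\hat m,\hat r$ at the frequencies $\omega_0$, $\omega_0-\omega_L$ and $\omega_0-\omega_p$. This gives Eq. (1), with $\Delta=\omega_0-\omega_b$, $G_a=g_m\bar a^*$ and $G_b=g_b\bar b^*$. The two pump frequencies thus set $\delta$ and $\Delta$ independently. Setting $\dot b=0$ in Eq. (2) gives $b=-i\chi g^\dagger\psi$ and hence Eq. (5).

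## Appendix B: The attainable region

*Necessity.* We pass to the frame rotating with $\delta\sigma_z$, which changes only the phases of the entries of $g$ and $S$. Let $\psi(0)=(1,0)^T$ and $e_\parallel=\psi/|\psi|$, and let $e_\perp$ be an orthogonal unit vector. Put $g_\parallel=e_\parallel^\dagger g$, $g_\perp=e_\perp^\dagger g$ and

$$
x_+=\kappa|\chi|^2|g_\parallel|^2,\qquad x_-=\kappa|\chi|^2|g_\perp|^2,\qquad X_\pm=\int_0^Tx_\pm\,dt.
$$

Since $2\operatorname{Re}\chi=\kappa|\chi|^2$, Eq. (5) and Liouville's formula give

$$
|\psi(T)|^2=e^{-\gamma T-X_+},\qquad|\det S|^2=e^{-2\gamma T-X_+-X_-}.\tag{B1}
$$

For a complete cycle these quantities equal $\eta_+$ and $\eta_+\eta_-$, so $X_\pm$ agree with their definition in the main text. From $|\chi|\le2/\kappa$ we get $x_++x_-\le\Gamma$, which proves the first inequality in Eq. (6).

The ray of $\psi$ moves with Fubini–Study speed $v_{\rm FS}=|e_\perp^\dagger\dot\psi|/|\psi|=|\chi||g_\parallel||g_\perp|$. For $g\ne0$ and every real $q$,

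$$
4v_{\rm FS}^2=\frac{4|g|^2}{\kappa}\,\frac{x_+x_-}{x_++x_-}\le\Gamma\left[q^2x_++(1-q)^2x_-\right].\tag{B2}
$$

Indeed, the bracket exceeds $x_+x_-/(x_++x_-)$ by $[qx_+-(1-q)x_-]^2/(x_++x_-)$. The bound is trivial for $g=0$.

The distance between the initial and final rays is $\Phi=\arccos(|m(T)|/|\psi(T)|)$, and it cannot exceed $\int v_{\rm FS}\,dt$. The Cauchy–Schwarz inequality gives

$$
4\Phi^2\le\Gamma T\left[q^2X_++(1-q)^2X_-\right].\tag{B3}
$$

A complete cycle has $\Phi=\pi/2$. The choices $q=0$ and $q=1$ show that $X_\pm>0$. The choice $q=X_-/(X_++X_-)$ gives the second inequality in Eq. (6).

*Sufficiency.* Given a solution of Eq. (6), choose $\vartheta\in[0,\pi/2)$ and $\alpha\in(0,\pi/2)$ with

$$
\cos^2\vartheta=\frac{X_++X_-}{\Gamma T},\qquad\tan^2\alpha=\frac{X_+}{X_-}.
$$

Take $\delta=0$ and $\Delta=(\kappa/2)\tan\vartheta$, so that $\chi=(2/\kappa)e^{i\vartheta}\cos\vartheta$. With $e_\parallel=(\cos\varphi,\sin\varphi)^T$ and $e_\perp=(-\sin\varphi,\cos\varphi)^T$, set

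$$
g=G\left(\sin\alpha\,e_\parallel-\sigma e^{-i\vartheta}\cos\alpha\,e_\perp\right),\qquad
\dot\varphi=\sigma\omega,\qquad\omega=\tfrac\Gamma2\cos\vartheta\sin\alpha\cos\alpha,\tag{B4}
$$

where $\sigma(t)=\pm1$ and $\varphi(0)=0$. Substitution in Eq. (5) shows that $\psi$ stays parallel to $e_\parallel$, with constant rates $x_\pm=X_\pm/T$. Moreover,

$$
(2\omega T)^2=\Gamma T\,\frac{X_+X_-}{X_++X_-}\ge\pi^2.
$$

We can therefore choose $\sigma$, with at most one sign change, so that $\varphi(T)=\pi/2$. This proves Result 1.

Both parts of the proof hold for any final angle $\Phi\in(0,\pi/2]$, with $\pi$ replaced by $2\Phi$. The argument leading to Eq. (8) then shows that the largest $|\psi(T)|^2$ is $e^{-2\lambda_C\Phi}$, reached with $\vartheta=0$. Since $\eta_+=|\psi(T)|^2\sin^2\Phi$ and

$$
\min_{0<\Phi\le\pi/2}(\lambda\Phi-\ln\sin\Phi)=h(\lambda),\tag{B5}
$$

Eq. (11) follows.

## Appendix C: The optimum of the three-mode system

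We use a Hamilton–Jacobi inequality with the loss per unit angle as a parameter. Related methods appear in the optimal control of relaxing spins [21]. Here the parameter is chosen separately for each competing trajectory, which makes the bound global.

### 1. Reduction to two angles

The moduli of the amplitudes are absolutely continuous. Define $u_m=\operatorname{Re}(iG_abm^*)/|bm|$ and $u_r=\operatorname{Re}(iG_bbr^*)/|br|$, each set to zero where its denominator vanishes. Then $|u_m|\le|G_a|$ and $|u_r|\le|G_b|$. A modulus has zero derivative almost everywhere on its zero set, so Eq. (2) gives, almost everywhere,

$$
\frac{d|m|}{dt}=-\frac\gamma2|m|-u_m|b|,\quad
\frac{d|r|}{dt}=-\frac\gamma2|r|-u_r|b|,\quad
\frac{d|b|}{dt}=-\frac\kappa2|b|+u_m|m|+u_r|r|.\tag{C1}
$$

Write $(|m|,|r|,|b|)=n(\cos\beta\cos\varphi,\cos\beta\sin\varphi,\sin\beta)$. Here $n>0$, because the three-mode propagator is invertible. With $u=u_m\cos\varphi+u_r\sin\varphi$ and $v=u_m\sin\varphi-u_r\cos\varphi$, we obtain

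$$
\dot n=-\ell n,\qquad\dot\beta=u-f,\qquad\dot\varphi=v\tan\beta,\qquad u^2+v^2\le G^2.\tag{C2}
$$

The equation for $\varphi$ applies where $\beta<\pi/2$. Conversely, any solution of Eq. (C2) is realized with $\delta=\Delta=0$, $b=-i|b|$ and

$$
G_a=u\cos\varphi+v\sin\varphi,\qquad G_b=u\sin\varphi-v\cos\varphi.\tag{C3}
$$

If $k\ge2G$, then $\beta_c$ is an equilibrium of $\dot\beta=G-f$. Comparison with this equation shows that $\beta(t)<\beta_c$ for every input with an empty cavity.

For a magnon input, let $\Phi=\varphi(T)$ and $\beta_T=\beta(T)$. We may assume $\eta_+>0$, so that $\Phi>0$ and $\beta_T<\pi/2$. Then $\eta_+=e^{-2J}\sin^2\Phi$, where

$$
J=-\ln|\psi(T)|=\int_0^T\ell\,dt+\int_0^{\beta_T}\tan\beta\,d\beta.\tag{C4}
$$

We show that the minimum of $J$ at fixed $\Phi$ is the minimum of $F(\lambda)=\lambda\Phi+A(\lambda)$. Result 2 then follows by setting $\Phi=\pi/2$ or by using Eq. (B5).

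### 2. The lower bound

When $0\le\lambda\le\Lambda(\beta)$, the numbers $p_\pm$ are the real roots of

$$
G^2(p^2+\lambda^2\tan^2\beta)=(\ell+pf)^2.\tag{C5}
$$

Put $W_\pm=\ell+p_\pm f=G(G\ell\pm Zf)/Q$. These quantities are positive, since $Z\le\ell$ and $f<G$. By the Cauchy–Schwarz inequality,

$$
p_\pm\dot\beta+\lambda\dot\varphi\le G\sqrt{p_\pm^2+\lambda^2\tan^2\beta}-p_\pm f=\ell.\tag{C6}
$$

Let a given trajectory reach its largest angle $\beta^*>0$ at time $t^*$. Choose $\lambda$ to be the minimum of $\Lambda$ on $(0,\beta^*]$. Then $\beta_\lambda\le\beta^*$, and Eq. (C6) holds along the whole trajectory. If $\beta^*=\pi/2$, then $\lambda=0$ and all terms containing $\lambda$ are absent, so $\varphi$ is not needed.

We integrate Eq. (C6) with $p_+$ before $t^*$ and with $p_-$ after it. This gives

$$
J\ge\lambda\Phi+\int_0^{\beta^*}\!p_+\,d\beta-\int_{\beta_T}^{\beta^*}\!p_-\,d\beta+\int_0^{\beta_T}\!\tan\beta\,d\beta
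\ge\lambda\Phi+\int_0^{\beta^*}\!I\,d\beta,\tag{C7}
$$

where $I(\beta,\lambda)=p_++\min(-p_-,\tan\beta)$. Since $p_+\ge0$ and $p_+\ge p_-$, we have $I\ge0$. Hence $J\ge F(\lambda)$.

### 3. Attaining the bound

The function $\Lambda$ is continuous and diverges at $\beta=0$. Therefore $\beta_\lambda$ is nonincreasing and lower semicontinuous in $\lambda$. By Fatou's lemma, $F$ is lower semicontinuous. Since $F\ge\lambda\Phi$, it has a minimizer, which we denote by $\lambda$ from now on.

At $p=-\tan\beta$ we have $\ell+pf=\gamma/2$. By Eq. (C5), this value of $p$ lies between $p_-$ and $p_+$ exactly when

$$
\beta\le\beta_1,\qquad\tan\beta_1=\frac{\gamma}{2G\sqrt{1+\lambda^2}}.
$$

Thus $I=p_++\tan\beta$ below $\beta_1$ and $I=p_+-p_-$ above it. Also $\beta_1<\beta_\lambda$. For $\lambda>0$ this follows from $p_-(\beta_\lambda)\ge0$, and for $\lambda=0$ it follows from $\beta_\lambda=\pi/2$.

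Equality holds in Eq. (C6) for the controls

$$
(u,v)=\frac{G^2}{W_\pm}\,(p_\pm,\ \lambda\tan\beta),\quad\text{which give}\quad
\dot\beta=\pm\frac{GZ}{W_\pm},\quad\frac{d\varphi}{|d\beta|}=\frac{G\lambda\tan^2\beta}{Z}.\tag{C8}
$$

We use the upper sign from $0$ to $\beta_\lambda$ and the lower sign from $\beta_\lambda$ to $\beta_1$. Since $\partial_\lambda p_\pm=\mp G\lambda\tan^2\beta/Z$, the angle collected on the two legs is

$$
\Phi_0=\int_0^{\beta_\lambda}(-\partial_\lambda I)\,d\beta .
$$

We claim that $\Phi_0\le\Phi$. The function $I$ is concave in $\lambda$, because $Z$ is. For $\lambda'>\lambda$, minimality, concavity and $I\ge0$ give

$$
0\le F(\lambda')-F(\lambda)\le(\lambda'-\lambda)\Big[\Phi+\int_0^{\beta_{\lambda'}}\partial_\lambda I(\beta,\lambda)\,d\beta\Big].
$$

As $\lambda'\downarrow\lambda$ we have $\beta_{\lambda'}\uparrow\beta_\lambda$, and monotone convergence proves the claim.

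Suppose first that $\lambda>0$. Since $\Phi_0$ is finite, so is $\int d\beta/Z$, and both legs take a finite time. Between them we hold $\beta=\beta_\lambda$ with $u=f$ and $v=\sqrt Q$, until the missing angle $\Phi-\Phi_0$ is collected. During this stage $\ell\,dt=\Lambda\,d\varphi=\lambda\,d\varphi$. Every step of Eq. (C7) is then an equality, so $J=F(\lambda)$.

If $\lambda=0$, the first leg ends with $\psi=0$ after a finite time. The second leg may then start with $\varphi=\Phi$, and again $J=F(\lambda)$. This proves Result 2.

### 4. The threshold for perfect chirality

If $4G\le\kappa-\gamma$, every nonzero input has $n(T)>0$ and $\beta(T)<\beta_c\le\pi/4$. Hence $\psi(T)\ne0$, and $S$ is invertible. A complete cycle then has $\eta_+\eta_-=|\det S|^2>0$.

If $4G>\kappa-\gamma$, put $\Omega=\sqrt{G^2-k^2/4}$. When one mode is resonantly coupled to the empty cavity with strength $G$, its amplitude evolves as

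$$
e^{-(\kappa+\gamma)t/4}\left[\cos\Omega t+\frac{k}{2\Omega}\sin\Omega t\right].
$$

This vanishes at $t_1=[\pi-\arcsin(\Omega/G)]/\Omega$. At that time the transfer amplitude between the mode and the cavity has modulus $e^{-(\kappa+\gamma)t_1/4}$ in either direction. Apply $G_a$ alone for a time $t_1$, and then $G_b$ alone for a time $t_1$. This gives $S_{mm}=S_{rr}=S_{mr}=0$ and $\eta_+=e^{-(\kappa+\gamma)t_1}$, which proves Result 3.

### 5. Unequal damping

In the reduced model, the first two equations in (C1) hold with $b=-i\chi g^\dagger\psi$ and the respective linewidths. The third is replaced by $|b|=2u|\psi|/\kappa$. The numerator and denominator of Eq. (16) then equal $-d\ln|\psi|^2/dt$ and $\dot\varphi$, evaluated at the admissible real couplings $(u_m,u_r)$.

Let $M(\varphi)>0$ be the minimum in Eq. (16). Then $-d\ln|\psi|^2/dt\ge M(\varphi)\dot\varphi$ for either sign of $\dot\varphi$, and integration gives the lower bound. The function $M$ is upper semicontinuous and hence bounded, while the numerator is at least $\min(\gamma_m,\gamma_r)$. A measurable choice of minimizing couplings therefore keeps $\dot\varphi$ bounded away from zero, and it attains the bound in finite time.

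## Appendix D: The propagator of the sweep

Let $R(a)$ be the counterclockwise rotation by $a$, and write $\psi=R(\theta-\alpha)c$. Under Eq. (18),

$$
\dot c=-\frac12\begin{pmatrix}\gamma+\Gamma\sin^2\alpha&-\Gamma\sin2\alpha\\0&\gamma+\Gamma\cos^2\alpha\end{pmatrix}c,\qquad
c(T)=Nc(0),\quad N=\begin{pmatrix}s_+&\tau(s_+-s_-)\\0&s_-\end{pmatrix}.\tag{D1}
$$

Hence $S=R(\theta_1-\alpha)\,N\,R(\alpha-\theta_0)$. For $\theta_0=\alpha$ and $\theta_1=\alpha+\pi/2$, this is Eq. (20).

For general endpoints, put $\Theta=\theta_1-\theta_0$, $\bar s=(s_++s_-)/2$ and $d=(s_+-s_-)/2$. We decompose

$$
N=\bar s-\tau d\,R(\pi/2)+\frac{d}{\cos2\alpha}R(2\alpha)\sigma_z
$$

and use $\sigma_zR(-a)=R(a)\sigma_z$. The result is

$$
S=\bar s\,R(\Theta)-\tau d\,R(\Theta+\pi/2)+\frac{d}{\cos2\alpha}R(\theta_0+\theta_1)\sigma_z.\tag{D2}
$$

Now take $\alpha<\pi/4$ and $\theta_0+\theta_1=\pi/2$. The last term is then proportional to $\sigma_x$, and both diagonal entries equal $\bar s\cos\Theta+\tau d\sin\Theta$. Since $\ln(s_+/s_-)=2\Theta/\tau$, they vanish exactly when Eq. (21) holds. A root exists, because $\cot\Theta+\tau\tanh(\Theta/\tau)$ is positive at $\pi/2$ and negative at $\pi/2+2\alpha$. At this root,

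$$
S_{rm}=\sqrt{\bar s^2+\tau^2d^2}+\frac{d}{\cos2\alpha}\ge s_+,\qquad |S_{mr}|=\frac{s_+s_-}{S_{rm}}\le s_- .
$$

For $\tan\alpha=1/\sqrt{1+C}$ we have $s_+^2=e^{-2\lambda_C\Theta}$ and $s_+^2/s_-^2=e^{4\Theta/\lambda_C}$. The bounds on $\Theta$ in Eq. (21) now give Eq. (22).
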